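# Minimal polynomials of permutations in modular representations of symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge0$. For $p=0$, a condition "$p\mid N$" is read as false.

Tiep and Zalesskii [TZ] ask when the minimal polynomial of an element $g$ in an irreducible representation has degree smaller than the order of $g$.

**Previous results.** Over $\mathbb C$, Staroletov [S] solved this problem for $S_n$ and $A_n$, following work of Swanson, Yang–Staroletov, Amrutha–Prasad–Velmurugan and Velmurugan. Prasad, Velmurugan and Staroletov [PVS] solved it for the double covers.

In positive characteristic only special cases were known (see [PVS, Z]). They include elements of order $p$, and of order $4$ when $p=2$ [KZ], and $3$-cycles [W]. The modular Klyachko theorem of [BJ] concerns the primitive eigenvalues of an $n$-cycle when $p\nmid n$.

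Zalesski [Z, Problem 4] singles out the case of a $q$-cycle in $A_q$, with $q\neq p$ prime, as probably one of the most difficult. He expects all exceptions to have dimension less than $q$. This was known for $p>q/2$ by Thompson [T].

**New results.** We first prove Zalesski's expectation for every $q\ge17$. For $q\le13$ the Brauer character tables are known, so no open case of his problem remains.

**Theorem A.** *Let $q\ge17$ be a prime, $p\ne q$, and let $W$ be a nontrivial simple $FA_q$-module. Then every $q$-th root of unity is an eigenvalue of a $q$-cycle on $W$, unless $W$ is the natural module of dimension $q-1$.*

We then treat arbitrary permutations, including those of order divisible by $p$. The simple $FS_n$-modules are the $D^\lambda$ with $\lambda$ $p$-regular. Put
$$\operatorname{lev}D^\lambda=n-\lambda_1,\qquad \operatorname{dep}V=\min\{\operatorname{lev}V,\ \operatorname{lev}(V\otimes\mathrm{sgn})\}.$$
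Twisting by the sign multiplies $g$ by $\pm1$, so it suffices to treat modules whose level equals their depth.

Fixed points count as cycles. For a set $J$ of cycles of $g$, let $\ell(J)$ be the least common multiple of their lengths, and put
$$Q_t(x)=\operatorname{lcm}\{x^{\ell(J)}-1:\ |J|\le t\}.$$

Call $g$ **ample** if, for some $d$, at least $30$ points lie in cycles of length $d$. Since $\sum_{d\le29}d\lfloor29/d\rfloor=690$, every element of $S_n$ is ample when $n>690$.

Call $r\in\{3,5\}$ **isolated** if exactly one cycle of $g$ has length divisible by $r$, and that length is $r$. For a root of unity $\eta$, let $\iota(\eta)$ be the number of isolated primes not dividing its order.

For $p=2$, put $\beta_n=(\lceil\frac{n+1}2\rceil,\lfloor\frac{n-1}2\rfloor)$. The basic and second basic spin modules are $\mathsf B_n=D^{\beta_n}$ and $\mathsf B'_n=D^{(\beta_{n-1},1)}$.

**Theorem B.** *Let $g\in S_n$ be ample and let $V=D^\lambda$ satisfy $\operatorname{lev}V=\operatorname{dep}V=t\ge1$. The minimal polynomial $m$ of $g$ on $V$ equals $Q_t$, with the following exceptions.*

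*(i) The cases in this table.*

| $\lambda$ | cycle type | condition | $Q_t/m$ |
|---|---|---|---|
| $(n-1,1)$ | $(n)$ | none | $(x-1)^2$ if $p\mid n$, else $x-1$ |
| $(n-1,1)$ | $(a,b)$ | $p\mid\frac{a+b}{\gcd(a,b)}$ | $x-1$ |
| $(n-2,2)$ | $(n-2,2)$ | $n$ odd | $(x+1)^2$ if $p\mid n-2$, else $x+1$ |
| $(n-2,2)$ | $(a,b,2)$ | $a,b$ odd, $p\mid\frac{a+b}{\gcd(a,b)}$ | $x+1$ |
| $(n-2,2)$ | $(n-4,2,2)$ | $n$ odd, $p\mid n-2$ | $x+1$ |
| $(n-2,2)$ | $(n-4,4)$ | $n$ odd, $p\mid n-2$ | $x^2+1$ |
| $(n-2,2)$ | $(n-3,3)$ | $3\nmid n$, $p\mid n-2$ | $x^2+x+1$ |
| $(n-2,1,1)$ | $(n-2,2)$ or $(n-4,4)$ | $n$ odd, $p\mid n$ | $x+1$ |
| $(n-2,1,1)$ | $(n-3,3)$ | $3\nmid n$, $p\mid n$ | $x^2+x+1$ |
| $(n-3,3)$ | $(n-5,3,2)$ | $\gcd(n-5,6)=1$, $p\mid n-4$ | $x^2-x+1$ |

*(ii) For $p=2$ and $V=\mathsf B_n$ (respectively $\mathsf B_n'$), $m$ is obtained from $x^{o(g)}-1$ by deleting all factors $x-\eta$ with $\iota(\eta)\ge1$ (respectively $\iota(\eta)=2$).*

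**Theorem C.** *Let $V$ be a simple $FS_n$-module and $W$ a simple constituent of its restriction to $A_n$. Then $g\in A_n$ has the same minimal polynomial on $W$ as on $V$, except possibly when its cycle lengths are odd, distinct and at most $59$.*

For $n>900$, Theorems B and C give the minimal polynomial of every element of $S_n$ and $A_n$ in every irreducible representation, in every characteristic. Finitely many cycle types of smaller degree are not covered, and we do not treat spin modules in odd characteristic.

The second part of the next corollary answers [Z, Problem 20] for $A_n$ with $n>900$.

**Corollary D.** *Let $W$ be a nontrivial simple $FA_n$-module.*

1. *Let $n\ge126$ and let $g\in A_n$ have prime power order. Its minimal polynomial is $x^{o(g)}-1$, except in the first two rows of the table, and except when $p=2$, $W$ is a constituent of $\mathsf B_n$ and $g$ is a $3$-cycle or a $5$-cycle.*
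2. *Let $n>900$. Some element of $A_n$ lacks the eigenvalue $1$ on $W$ exactly in these cases: $W=D^{(n-1,1)}$ with $n$ odd and $p\nmid n$; $W=D^{(n-1,1)}$ with $n$ even and $p\mid n$; or $p=2$ and $W$ is a constituent of $\mathsf B_n$ or $\mathsf B'_n$.*

**Method.** We use the idea of [S]: remove the cycles of $g$ one at a time by passing to Young subgroups, paying one unit of $n-\lambda_1$ for each cycle length. The Littlewood–Richardson rule and the one-cycle theorem used in [S] are unavailable in characteristic $p$. We carry out the removal inside the annihilator of $V$, and prove the one-cycle theorem with explicit elements of the group algebra. The main outside input is the rank theorem of Kleshchev, Larsen and Tiep [KLT].

## 2. Tools

Say that $h$ is **free** on a module if $F\langle h\rangle$ acts faithfully, that is, if its minimal polynomial is $x^{o(h)}-1$. Freeness passes to powers of $h$ and is unaffected by a sign twist.

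The level of $V$ is the least $t$ such that $V$ is a composition factor of the permutation module $T_t$ on injective $t$-tuples [J, §12]. This has three immediate consequences.

- **(L1)** The minimal polynomial of $g$ on $V$ divides $Q_{\operatorname{lev}V}$.
- **(L2)** A composition factor $X\boxtimes Y$ of $V$ restricted to $S_k\times S_{n-k}$ satisfies $\operatorname{lev}X+\operatorname{lev}Y\le\operatorname{lev}V$.
- **(L3)** A simple $FS_{n-2}$-submodule of $V$ has level at least $\operatorname{lev}V-2$, by Frobenius reciprocity.

### 2.1 Modules of small level

Take the points as an orthonormal basis of $F^n$, and identify an edge $\{a,b\}$ with $\pm(a-b)$. Let $v=(v_1,\dots,v_t)$ be pairwise disjoint *right* edges, and $w=(w_1,\dots,w_t)$ pairwise disjoint *left* edges. For a simple $FS_t$-module $(U,\rho)$ and $z\in S_n$, put
$$\Phi_{v,w}(z)=\sum_{\sigma\in S_t}\ \prod_j\langle zv_j,w_{\sigma(j)}\rangle\,\rho(\sigma).$$

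**Lemma 1.** *Let $V$ be simple of level $t$, with $1\le t<n/2$. There is a simple $FS_t$-module $U$ such that $\sum c_zz$ kills $V$ if and only if $\sum c_z\Phi_{v,w}(z)=0$ for all $v,w$. It is trivial exactly when $V=D^{(n-t,t)}$.*

*Proof.* We adapt James's submodule theorem. The module $M=T_t\otimes_{FS_t}U$ has an invariant symmetric form, induced by one on $U$. Writing $v$ for $v_1\otimes\dots\otimes v_t$, it satisfies
$$\langle zv\otimes u,\ w\otimes u'\rangle=\langle\Phi_{v,w}(z)u,u'\rangle.$$
Let $S$ be the span of all $v\otimes u$. The form is nonzero on $S$, because alternate edges of a path with $2t$ edges give $\Phi(1)=\pm1$.

For $v_j=a_j-b_j$, put $f=\prod_j(1-(a_j\,b_j))$. This self-adjoint element kills every tuple that misses one of the edges. So $fM=v\otimes U$, and the group permuting the edges acts on $fM$ irreducibly, as $U$.

A submodule $X\subseteq S$ therefore either contains $fM$ and equals $S$, or satisfies $fX=0$ and lies in $S^\perp$. Hence $V_U=S/(S\cap S^\perp)$ is simple, and $fV_U\cong U$. Its level is $t$, because $f$ kills $T_{t-1}$.

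Distinct $U$ give distinct $V_U$. Counting $p$-regular partitions shows that every simple module of level $t$ arises. For trivial $U$, the module $S$ is the Specht module $S^{(n-t,t)}$. ∎

Say that $V$ **splits** if it is reducible over $A_n$. Then $V=V^+\oplus V^-$, and odd permutations interchange the summands.

**Lemma 2.** *If $V$ splits, then $\operatorname{dep}V\ge(n-1)/3$.*

*Proof.* Otherwise, after a sign twist, $V$ has level $t\geq1$ with $n\ge3t+2$. Take disjoint $3$-cycles and put $y=\prod_{j\le t}(1-(a_j\,b_j\,c_j))$. Let $c_{t+1}$ be a further point.

Pairing $y\bigotimes(a_j-b_j)=\bigotimes(a_j-2b_j+c_j)$ with $\bigotimes(a_j-c_{j+1})$ gives the identity of $U$. So $yV\neq0$.

The space $yM$ involves only tuples inside the $3t$ points moved by the $3$-cycles. A transposition of two other points therefore fixes $yV$ pointwise. This is impossible, since $yV^\pm\subseteq V^\pm$. ∎

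### 2.2 Idempotents

A *block* is a set of $\kappa$ points, where $\kappa=2$ if $p\ne2$ and $\kappa=3$ if $p=2$. Let $\pi^+$ be the averaging idempotent of the cyclic group of order $\kappa$ on a block, and put $\pi^-=1-\pi^+$. Let $\Pi(\alpha,\beta)$ be a product of $\alpha$ factors $\pi^-$ and $\beta$ factors $\pi^+$ on disjoint blocks.

For simple $V$ and $\kappa\alpha\le n$, the rank theorem [KLT, Theorem 1] says
$$\Pi(\alpha,0)V\ne0\iff\alpha\le\operatorname{lev}V.\tag{1}$$
For $p\ne2$, a sign twist interchanges $\pi^+$ and $\pi^-$.

**Lemma 3.** *Let $V$ be simple and $\kappa(\alpha+\beta)<n$. If $\Pi(\alpha,0)V\ne0$ and $\Pi(0,\beta)V\ne0$, then $\Pi(\alpha,\beta)V\ne0$.*

*Proof.* Decompose $V$ according to the signs on $\alpha+\beta$ disjoint blocks. Suppose that no component has exactly $\alpha$ minus signs. The sum $V'$ of the components with more than $\alpha$ minus signs is then nonzero and proper.

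If we forget any one block, $V'$ is the sum of the components with at least $\alpha$ minus signs on the remaining blocks. So $V'$ does not change when one block is altered. It is therefore stable under all transpositions through a chosen point outside the blocks. These generate $S_n$, a contradiction. ∎

Put $\varepsilon_k=\Pi(k,k)$ if $p\ne2$, and $\varepsilon_k=\Pi(k,0)$ if $p=2$. This idempotent involves at most $4k$ points. For $n>4k$ and $V$ simple, (1) and Lemma 3 give
$$\varepsilon_kV\ne0\iff\operatorname{dep}V\ge k.\tag{2}$$
We often use that an idempotent kills a module if and only if it kills all its composition factors.

### 2.3 Diagrams

A **diagram** consists of a set of disjoint left edges and a set of disjoint right edges, each edge $e$ carrying a sign $\theta_e$. With $s_e$ the corresponding transposition, put
$$\mathbf a=\prod_{e\text{ left}}(1+\theta_es_e),\qquad \mathbf b=\prod_{e\text{ right}}(1+\theta_es_e).$$
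Unless stated otherwise, left edges are positive and right edges are negative.

**Lemma 4.** *Suppose that the edges form disjoint paths, with $e_1,e_2,\dots$ edges. Put $e=\sum e_i$ and $c=\sum\lceil e_i/2\rceil$. Let $V$ be simple of depth $t$. Then $\mathbf{ab}V\ne0$ in each of these cases:*

- *$p\ne2$, $2e<n$, and each sign occurs at most $t$ times;*
- *$p=2$, $3c\le n$ and $c\le t$.*

*Proof.* Suppose that $\mathbf{ab}V=0$. Since $V$ is self-dual, we may interchange left and right at any stage.

Let $p\ne2$. In a path with at least two edges, take an end edge $\{i,j\}$ with endpoint $j$, say a left edge. Write $\mathbf{ab}=(1+\theta(i\,j))y$, where $y$ does not involve $j$, and take an unused point $l$. Conjugating by $(j\,l)$ shows that both $(i\,j)$ and $(i\,l)$ act on $yV$ as $-\theta$. Hence so does $(j\,l)$. We may thus replace $\{i,j\}$ by $\{l,j\}$, and the product still kills $V$. Repeating this gives $e$ disjoint edges, contrary to (1) and Lemma 3.

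Let $p=2$. Suppose that a path with at least three edges ends with a left edge $\{i,j\}$ followed by a right edge $\{j,k\}$. Then
$$\mathbf{ab}=(1+(i\,j))(1+(j\,k))y,$$
where $y$ involves neither $j$ nor $k$. Take an unused point $l$, so that $yV$ is stable under $\operatorname{Sym}\{j,k,l\}$.

Any $\xi_l\in(1+(j\,k))yV$ is fixed by $\operatorname{Sym}\{i,j,k\}$. Its translates $\xi_i,\xi_j,\xi_k,\xi_l$ are therefore permuted naturally by $\operatorname{Sym}\{i,j,k,l\}$. The vector $\xi_j+\xi_k$ also lies in $(1+(j\,k))yV$, so it is fixed by $(i\,j)$. Thus $\xi_i=\xi_j$, and all four translates coincide. So we may again replace $\{i,j\}$ by $\{l,j\}$, which preserves $c$.

Eventually there are $c$ paths, each with at most two edges. Place them in disjoint $3$-sets. By (1), $V$ has the composition factor $(D^{(2,1)})^{\boxtimes c}$ for $S_3^c$. For distinct transpositions $s,s'$, both $1+s$ and $(1+s)(1+s')$ are nonzero on $D^{(2,1)}$. This is a contradiction. ∎

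A **match** of a permutation $z$ is a right edge that $z$ maps onto a left edge. It is *odd* if the two signs differ and *even* otherwise. For $p=2$, every match counts as both. As in the classical argument for Young symmetrizers, an odd match gives $\mathbf az\mathbf b=0$. Consequently:

**(F1)** If $\mathbf{ab}V\ne0$ and every $h^i\ne1$ has an odd match, then $h$ is free on $V$.

Indeed, a relation $\sum c_ih^i=0$ with $c_0\ne0$ would give $\mathbf{ab}V=0$.

Let $\mathbf a_0,\mathbf b_0$ be the parts of $\mathbf a,\mathbf b$ supported on even permutations.

**(F2)** If $z$ has two distinct matches, one odd and one even, then $\mathbf a_0z\mathbf b_0=0$. If $V$ splits, $\mathbf{ab}V\neq0$ and two points are unused, then $\mathbf a_0\mathbf b_0$ is nonzero on both $V^+$ and $V^-$.

For the first claim, let $y$ be the product of the two matched left transpositions. Then $\mathbf a_0$ has a factor $1\pm y$, and $z\mathbf b_0z^{-1}$ has the factor $1\mp y$. For the second, note that $\mathbf{ab}=(1\pm s)\mathbf a_0\mathbf b_0(1\pm s')$ for suitable transpositions $s,s'$. The transposition of the unused points commutes with $\mathbf a_0\mathbf b_0$ and interchanges $V^\pm$.

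### 2.4 Characteristic two

We use the $2$-modular Brauer characters of $S_7$ [JLPW].

| | $1$ | $3$ | $3^2$ | $5$ | $7$ |
|---|---|---|---|---|---|
| $(7)$ | 1 | 1 | 1 | 1 | 1 |
| $(6,1)$ | 6 | 3 | 0 | 1 | −1 |
| $(5,2)$ | 14 | 2 | −1 | −1 | 0 |
| $(4,3)$ | 8 | −4 | 2 | −2 | 1 |
| $(4,2,1)$ | 20 | −4 | −1 | 0 | −1 |

We also use Kleshchev's branching rule [K, §11.2]. Removing a normal node gives a composition factor of the restriction, and adding a conormal node gives one of the induced module, provided the resulting partition is $p$-regular.

**Lemma 5.** *Let $p=2$ and $n\ge9$. The only simple module killed by $\Pi(0,1)$ is $\mathsf B_n$. Those killed by $\Pi(0,2)$ are $\mathsf B_n$ and $\mathsf B_n'$. In $FS_7$, the averaging idempotents of a $3$-cycle and of a $5$-cycle generate the same ideal.*

*Proof.* By the table, each of the last two idempotents kills only $D^{(4,3)}$. This proves the last claim.

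It is well known that a $3$-cycle has no fixed vector on $\mathsf B_n$ [B, W]. The lowest addable node is conormal, so $\mathsf B_n'$ is a composition factor of the module induced from $\mathsf B_{n-1}$. By Mackey's formula, $\Pi(0,2)$ kills that induced module.

Conversely, the image of a polytabloid in $D^\lambda$ is nonzero. It is fixed by the column group and by all permutations of the last $\lambda_1-\lambda_2$ entries of the first row. This proves the first claim. It also proves the second, except for $\lambda=(a,b)$ with $a-b\ge3$.

In that case, repeatedly remove the last node of the first row if $a-b\ge4$, and of the second row if $a-b=3$. These nodes are normal. We reach $(7)$, $(6,1)$ or $(5,2)$, and by the table $\Pi(0,2)$ kills none of these. ∎

## 3. One cycle

Identify the support of a $d$-cycle $h$ with $\mathbb Z/d$, so that $h$ adds $1$. The edge *at position* $j$ is $\{j,j+1\}$. If the left and right edges have position sets $A$ and $B$, then $h^i$ has a match for every $i\in A-B$.

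**Proposition 6.** *Let $V$ be a simple $FS_n$-module of depth $t\ge2$, and let $h$ be an $n$-cycle.*

1. *If $n\ge30$ or $n\in\{17,19,23,29\}$, then $h$ is free on $V$.*
2. *If $n\ge61$ is odd and $V$ splits, then $h$ is free on $V^+$ and on $V^-$.*

*Proof.* (1) First let $n\ge2t+5$, and twist so that $\operatorname{lev}V=t$. Apply Lemma 1 with
$$A=\{1,3,\dots,2t-1\},\qquad B=\{0\}\cup\{4,6,\dots,2t\}.$$
Then $\Phi(1)=\pm1$. If $\Phi(h^i)\ne0$, every shifted right edge meets a left edge, so $B+i\subseteq[0,2t]$ modulo $n$. Consecutive members of $B$ differ by at most $4$, and at least four residues lie outside $[0,2t]$. This forces $i\equiv0$, so $h$ is free.

Now let $t\ge(n-4)/2$. For $N\ge30$, the integer $u=\lceil(N+4)/6\rceil$ satisfies
$$u\ge6,\qquad\max(4u+4,\ 3u+12)\le N\le6u-4.\tag{3}$$
Consider the diagram
$$A=\{-2,\ 1,\ 2u-3,\ 2u,\ 4u-3,\ 4u\},\qquad B=\{0,2,\dots,2u-2\}.\tag{4}$$
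It lies in $[-2,4u+1]$ and has $e=u+6$ and $c=u+4$. The set $A-B$ contains
$$T=[-2u+2,\ 4u-2]\setminus\{0\}.$$
For $n\ge30$, take $N=n$. By (3), $T$ covers all nonzero residues and Lemma 4 applies. So $h$ is free by (F1).

For the four primes, use the following diagrams. In each, $A-B$ covers all nonzero residues.

| $n$ | $p$ | $A$ | $B$ | $e$ | $c$ |
|---|---|---|---|---|---|
| 17 | any | 2, 7, 12, 14 | 0, 3, 6, 9 | 8 | 6 |
| 19 | $\ne2$ | 1, 7, 10, 17 | 0, 2, 4, 6, 8 | 9 | 7 |
| 23 | $\ne2$ | 1, 5, 8, 13, 16, 21 | 0, 2, 4, 6 | 10 | 8 |
| 19, 23 | $2$ | 1, 4, 6, 10, 12, 15 | 0, 3, 7, 9, 13, 16 | 12 | 6 |
| 29 | any | 1, 7, 10, 17, 20, 27 | 0, 2, 4, 6, 8 | 11 | 9 |

Lemma 4 applies directly, except for $n=17$ and $p=2$. There $t\ge7$, and the edge $\{14,15\}$ is isolated. By (L3), the nonzero $FS_{15}$-module $(1+(14\ 15))V$ has a simple submodule of level at least $5$. The rest of the diagram has $c=5$, so it acts nontrivially on that submodule.

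(2) Write $n=2N+1$ and choose $u$ as in (3). Take the diagram (4) together with its translate by $N$. Make the right edges of the first copy negative and all other edges positive.

The shifts in $T\cup(T+N)$ have odd matches, and these include all nonzero residues except $N$. The shifts in $T\cup(T-N)$ have even matches, and these include all nonzero residues except $N+1$. To supply the two missing matches, add a negative right edge at position $N+4u+1$ and a positive right edge at position $4u-1$.

The result is a union of paths with $e=2u+14$ and $c=2u+8$, and each sign occurs at most $u+13$ times. By Lemma 2, $t\ge2N/3\ge2u+8$, so Lemma 4 applies. The points $2u+2$ and $2u+3$ are unused. Now (F2) gives freeness on $V^\pm$. ∎

### Proof of Theorem A

Let $h$ be a $q$-cycle. By Proposition 6(1), we may assume that $W=V^+$ for a split module $V$, and that $h$ is free on $V$. By Lemma 2, $\operatorname{dep}V\ge(q-1)/3$.

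Multiplication by a nonzero residue is an even permutation of $\mathbb Z/q$ exactly when the residue is a square. Hence $1$ is an eigenvalue on both $V^\pm$.

Suppose that some other eigenvalue is missing on $V^+$, and put $k=(q+1)/2$. By the same remark, $h^2$ is annihilated on $V^\pm$ by monic polynomials $f_\pm$ of degree $k$ with
$$f_\pm(1)=0,\qquad f_+f_-=(x-1)(x^q-1).$$

*Case $p=2$.* Put $u=\lceil(q+7)/8\rceil$ and $X=\{0,1,\dots,u-1,\ 2u-2,\ 2u-1\}$. Take $B=2X$ and $A=2X+1$. This diagram consists of two paths inside $[0,4u]$, and $c=u+2$. For primes $q\ge17$ we have $3c\le q-1$ and $4u+3\le q$. So $\mathbf a_0\mathbf b_0V^+\ne0$, by Lemma 4 and (F2).

Every $j$ with $|j|\le2u-2$ is a difference of elements of $X$ in at least two ways. By (F2), the sequence $j\mapsto\mathbf a_0h^{1+2j}\mathbf b_0$ of operators on $V^+$ has $4u-3\ge k$ consecutive zeros. It is periodic and satisfies the recurrence given by $f_+$, so it vanishes identically. Taking $1+2j=q$ gives a contradiction.

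*Case $p\ne2$.* Use the $k-1$ edges at positions $0,2,\dots,q-3$ as both left and right edges, with signs $+,+,-,+,-,\dots$. Each sign occurs at most $(q+3)/4\le\operatorname{dep}V$ times. So $\mathbf aV\ne0$ by Lemma 3. The element $\mathbf a_0$ is a nonzero multiple of an idempotent and commutes with a transposition. Hence $\mathbf a_0^2$ is nonzero on both $V^\pm$.

The first two signs agree and all later consecutive signs differ. So (F2) gives $\mathbf a_0h^{2j}\mathbf a_0=0$ for $1\le|j|\le k-3$. Multiply $h^{-2j}f_\pm(h^2)$ on both sides by $\mathbf a_0$. This shows that $f_\pm$ has no term of degree $j$ for $3\le j\le k-3$.

Since $k\ge9$, the parts of $f_+$ and $f_-$ of degree at most $2$ have product $1-x$. So one of these parts is a nonzero constant $\alpha$. The same argument for the reversed polynomials shows that the top part of each $f_\pm$ is $x^k$ or $x^k-x^{k-1}$.

Thus one of $f_\pm$ equals $x^k+\alpha$ or $x^k-x^{k-1}+\alpha$. As it vanishes at $1$, it equals $x^k-1$. This is impossible, since its roots are $q$-th roots of unity and one of them is nontrivial. ∎

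### Cycles with fixed points

**Proposition 7.** *Let $h\in S_n$ be a $d$-cycle with $n\ge d+18$. If $p=2$, assume that $d\ne3,5$. Then $h$ is free on every simple module $V$ of dimension greater than $1$.*

*Proof.* Twist so that $\operatorname{lev}V=\operatorname{dep}V=t\geq1$.

Let $t\le9$. In Lemma 1, take alternate right and left edges of a path $y_0,\dots,y_{2t}$ in which only $y_1$ is moved by $h$. Then $\Phi(1)=\pm1$. For $h^i\ne1$, the edge $\{y_0,h^iy_1\}$ meets no left edge, so $\Phi(h^i)=0$. Hence $h$ is free.

Now let $t\ge10$.

*Case $d\ge30$.* By (2), the restriction to $S_d$ has a composition factor of depth at least $2$. Apply Proposition 6.

*Case $d=8$ or $10\le d\le29$.* Put $u=\lceil(d+3)/4\rceil$, except that $u=3$ for $d=11$. In $\mathbb Z/d$ take
$$A=\{-2,\ 1,\ 2u-3,\ 2u\},\qquad B=\{0,2,\dots,2u-2\}.$$
For $d=8,10$, the positions $-2$ and $2u$ coincide and give one edge. The differences include $\pm1,\dots,\pm(2u-2)$ and $\pm2u$, hence all nonzero residues. As $e\le u+4$ and $c\le u+2\le10$, Lemma 4 and (F1) apply.

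*Case $d=2,4,6$.* Order $\mathbb Z/d$ as $(y_0,y_1,\dots)=(0,1,-1,2,\dots)$. The consecutive differences are all the nonzero residues. Take distinct fixed points $a_j$, right edges $\{y_{j-1},a_j\}$ and left edges $\{a_j,y_j\}$. This is a path with $2d-2$ edges, and Lemma 4 and (F1) apply.

*Case $d=3,5,7,9$ and $p\ne2$.* For each pair $\{y,-y\}$ of nonzero residues, take two new fixed points $a,b$ and form
$$(1+(a,-y))(1-(b,y))\cdot(1-(a,y))(1+(b,-y)).\tag{5}$$
The first two factors are left edges and the last two are right edges. In the resulting diagram every nonzero shift has an odd match.

The element (5) sends the difference of the points $a,y$ to four times the difference of the points $b,y$. So it is nonzero on the natural $3$-dimensional module of $S_4$, and by symmetry on its sign twist. These are the only simple $FS_4$-modules not killed by $\varepsilon_1$. Hence the ideal generated by (5) contains $\varepsilon_1$. By (2), $\mathbf{ab}V\ne0$, and (F1) applies.

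*Case $d=7,9$ and $p=2$.* All primitive $d$-th roots of unity occur, since $A_n$ acts faithfully and $h$ is conjugate to every generator of $\langle h\rangle$.

For $d=7$, (1) gives an $S_7$-composition factor of level at least $2$. The table in §2.4 then gives the eigenvalue $1$.

For $d=9$ and $V\ne\mathsf B_n$, Lemmas 3 and 5 give $\Pi(2,1)V\ne0$. Conjugating by transpositions, we find a vector $\xi$ on which the three cycles of $h^3$ act by the three distinct cube roots of unity. Then $\xi,h\xi,h^2\xi$ are independent and $h^3\xi=\xi$. So all cube roots of unity are eigenvalues of $h$.

For $d=9$ and $V=\mathsf B_n$, all $S_9$-composition factors are $\mathsf B_9$ by Lemma 5. Its Brauer character takes the values $16,-2,1$ at $1,h^3,h$, so all ninth roots of unity occur. ∎

## 4. Removing the cycles one length at a time

Let $g$ be ample. Let $\Omega_d$ be the union of its $d$-cycles and $g_d$ their product. Fix a set $R=\Omega_d$ with at least $30$ points. Let $k$ be the number of cycle lengths greater than $1$ that occur outside $R$. Then $n\ge4k+27$.

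For $\eta^{o(g)}=1$, put $E_\eta(g)=\sum_{0\le i<o(g)}\eta^{-i}g^i$. This element is nonzero on a module exactly when $\eta$ has the same multiplicity in the minimal polynomial as in $x^{o(g)}-1$.

**Proposition 8.** *Let $V$ be simple with $\operatorname{dep}V\ge k+2$. If $p=2$, assume also that $\Pi(0,\iota(\eta))V\ne0$. Then $E_\eta(g)V\ne0$.*

*Proof.* Write $\eta=\prod\eta_d$ over the cycle lengths $d$, with $\eta_d^d=1$. Suppose that $p=2$, $|\Omega_d|=d\in\{3,5\}$, and $d$ is not isolated. Then another cycle length is divisible by $d$, and we arrange that $\eta_d\ne1$.

The product $Z=\prod_dE_{\eta_d}(g_d)$ is a multiple of $E_\eta(g)$ in the group algebra of $\prod_d\langle g_d\rangle$. Suppose that $ZV=0$. We replace the factors of $Z$ one at a time by idempotents. Throughout, the factors have disjoint supports and their product kills $V$. Note that $g_d$ is a power of a single cycle on $\Omega_d$.

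*First step.* Write $Z=EZ'$, where $E$ is the factor belonging to $R$. The $\operatorname{Sym}(R)$-module $Z'V$ is killed by $E$. By Proposition 6(1), its composition factors have depth at most $1$. So $\varepsilon_2Z'V=0$, with $\varepsilon_2$ supported in $R$. At least $22$ points are now unused.

*Later steps.* Write the current product as $E_{\eta_d}(g_d)Z'$ with $d>1$. Let $\Gamma$ be the set of unused points, and suppose that $|\Gamma|\ge18$. Then $Z'V$ is a $\operatorname{Sym}(\Omega_d\cup\Gamma)$-module killed by $E_{\eta_d}(g_d)$. By Proposition 7, its composition factors are one-dimensional. So we may replace $E_{\eta_d}(g_d)$ by $\varepsilon_1$.

Proposition 7 omits the case $p=2$, $|\Omega_d|\in\{3,5\}$. If $\eta_d\ne1$, the same replacement is valid, since a $d$-cycle has all primitive eigenvalues on every nontrivial simple module. If $\eta_d=1$, we replace the factor by $\pi^+$, using Lemma 5. This last case occurs exactly $\iota(\eta)$ times.

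A later step changes $|\Gamma|$ by at least $|\Omega_d|-4$. The total loss is at most $2+1$, so $|\Gamma|\ge19$ throughout.

At the end, $V$ is killed by $\varepsilon_{k+2}$ if $p\ne2$, and by $\Pi(k+2-\iota(\eta),\iota(\eta))$ if $p=2$. This contradicts (1) and Lemma 3. ∎

**Proof of Theorem B(ii).** The modules $\mathsf B_n$ and $\mathsf B_n'$ have level at least $n/2-1\ge k+2$. By Proposition 8 and Lemma 5, every root that is not deleted has full multiplicity.

An $\eta$-eigenvector is fixed by the $r$-cycle of $g$ for each isolated prime $r$ not dividing the order of $\eta$. By Lemma 5, the deleted roots therefore do not occur. ∎

**Proof of Theorem C.** We may assume that $V$ splits. If $g$ commutes with an odd permutation, then $V^+\cong V^-$ as $\langle g\rangle$-modules.

Otherwise the cycle lengths are odd and distinct. Take for $R$ a cycle of length at least $61$. By Lemma 2, $\operatorname{dep}V\ge(n-1)/3\ge k+2$. Every eigenvalue $\eta$ of $g$ on $V$ satisfies the hypothesis of Proposition 8, by the preceding proof. It suffices to show that $E_\eta(g)V^+\ne0$.

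Suppose not. In the notation of the first step above, $E$ kills the $\operatorname{Alt}(R)$-module $Z'V^+$. Moreover, $Z'V^-$ is its conjugate under a transposition of $R$. By both parts of Proposition 6, all $\operatorname{Sym}(R)$-composition factors of $Z'V$ have depth at most $1$. So $\varepsilon_2Z'V=0$, and the later steps give the same contradiction. ∎

From now on, $V$ is as in Theorem B and is not one of the modules in (ii).

**Corollary 9.** *If $t\ge2$ and a set $J$ of cycles has at most $t-2$ members outside $R$, then $x^{\ell(J)}-1$ divides $m$.*

*Proof.* If $t\ge k+2$, apply Proposition 8 and Lemma 5.

Otherwise choose $t-2$ of the $k$ lengths, including those that occur in $J$. Let $\Omega'$ be the union of $R$ and the corresponding sets $\Omega_d$, so that $|\Omega'|\ge4t+19$. By (2), the restriction of $V$ to the stabilizer of $\Omega'$ has a composition factor $X\boxtimes Y$ with $\operatorname{dep}X\ge t$.

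By (L2), $X$ has level $t$ and $Y$ is trivial. Since $t<|\Omega'|/2-1$, the module $X$ is not one of the two spin modules. Apply Proposition 8 to $X$. ∎

## 5. Completion of Theorem B

By (L1), $m$ divides $Q_t$. Fix a root $\eta$ of $Q_t$, of multiplicity $P$, and let $\nu$ be $P$ times the order of $\eta$. Call $\eta$ **deficient** if its multiplicity in $m$ is less than $P$.

Call a set $J$ of at most $t$ cycles **sufficient** if $\nu\mid\ell(J)$. In that case $p\nmid\ell(J)/\nu$. Let $s\le t$ be the least size of a sufficient set.

If $t\ge s+2$, Corollary 9 shows that $\eta$ is not deficient. So assume that $t\le s+1$. Then $t\le k+2<n/2$, and Lemma 1 applies.

Let $x$ act by translation on sequences indexed by $i\in\mathbb Z$. On sequences annihilated by $Q_t$, define a linear functional $\Lambda$ by applying $Q_t/(x-\eta)$ and evaluating at $0$. After rescaling, for $\ell=\ell(J)$ with $|J|\le t$,
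$$\Lambda(\mathbf 1_{c+\ell\mathbb Z})=\begin{cases}\eta^{-c}(\ell/\nu)^{-1}&\text{if }\nu\mid\ell,\\0&\text{otherwise.}\end{cases}\tag{6}$$
To see this, note that $\Lambda x=\eta\Lambda$, and that $\delta_\ell=\mathbf 1_{\ell\mathbb Z}$ has minimal polynomial $x^\ell-1$. If $\nu\mid\ell$, then $\delta_\nu$ is the sum of $\ell/\nu$ translates of $\delta_\ell$ by multiples of $\nu$.

Regard $\Phi_{v,w}(g^i)$ as a sequence. By Lemma 1, **$\eta$ is deficient if and only if $\Lambda\Phi_{v,w}=0$ for all $v,w$.**

Expand $\Phi$ by choosing one endpoint of each edge. Each nonzero *term* is $\pm\rho(\sigma)$ times the indicator of a residue class modulo $\ell(J)$, where $J$ is the set of cycles containing the chosen points. Only terms with $J$ sufficient survive $\Lambda$.

### 5.1 Level one

If $\eta\ne1$, take $v=w=y-gy$ in a sufficient cycle. Then $\Lambda\Phi$ is a nonzero multiple of $2-\eta-\eta^{-1}\ne0$.

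Let $\eta=1$. If $g$ has at least three cycles, take $v=y-y'$ and $w=y-y''$, with the three points in different cycles and $y$ in a sufficient one. Then $\Lambda\Phi\ne0$.

If $g$ has type $(a,b)$, the values of $\Lambda\Phi$ are $0$ and $\pm\sum(d/P)^{-1}$, summed over the lengths $d$ of the sufficient cycles. This sum vanishes exactly when $p\mid(a+b)/\gcd(a,b)$. The multiplicity then drops by exactly one, because $v=y-gy$, $w=y-y'$ gives the sequence $(1-x)\delta_d$ when $P>1$.

If $g$ is an $n$-cycle, $V$ is a subquotient of $F[x]/(x^n-1)$. So $m$ is the characteristic polynomial. This proves the first two rows of the table.

### 5.2 Level two with one transposition

Let $t=2$ and $g=(y_+\,y_-)g'$, where $g'$ has odd order on the set $\Gamma$ of remaining points. The transposition $z=(y_+\,y_-)$ is a power of $g$.

For an edge $e$, put $\alpha(e)=\langle e,y_+-y_-\rangle$, and let $\bar e$ be its projection to $F\Gamma$. Put $v'=\alpha(v_1)\bar v_2\pm\alpha(v_2)\bar v_1$, where the sign is $\rho((1\,2))$. Direct expansion gives
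$$\Phi_{v,w}(g^i)-\Phi_{v,w}(zg^i)=(-1)^i\big(\langle g^iv',w'\rangle+\gamma\big),\tag{7}$$
with $\gamma$ independent of $i$.

If $U$ is nontrivial, the vectors $v'$ span $F\Gamma$.

If $U$ is trivial, then $\gamma=0$ and the $v'$ span the vectors with coordinate sum zero. So $g'$ has the same minimal polynomial on $(1-z)V$ as on $D^{(n-3,1)}$, and §5.1 computes this polynomial.

This settles every $\eta$ with $\nu$ even when $U$ is trivial. For $p\ne2$, the generalized $\eta$-eigenspace lies in $(1-z)V$, where $g=-g'$. For $p=2$, the root $\eta$ has multiplicity $2$ exactly when it is an eigenvalue of $g'$ on $(1-z)V$, and $1$ is always a root of $m$ by Corollary 9. We obtain exactly the third and fourth rows.

### 5.3 The case $t=s\ge2$

Let $I=\{\Delta_0,\dots,\Delta_{s-1}\}$ be a sufficient set with lengths $d_j$, numbered so that $P\mid d_0$. Write $\eta=\prod\eta_j$ with $\eta_j^{d_j}=1$. By minimality, $\eta_j\ne1$ for $j\ge1$.

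To **pad** $\Delta_j$, for $j\geq1$, means to place in it a right edge $y-gy$ and a left edge $g^c(y-gy)$. Summing their pairing over $c$ with weights $\eta_j^c$ gives the sequence $(2-\eta_j-\eta_j^{-1})\eta_j^i$, a nonzero multiple of $\eta_j^i$.

For $\Delta_0\in J\subseteq I$, put $\theta=\prod_{\Delta_j\notin J}\eta_j$. Then
$$\Lambda(\theta^i\delta_{\ell(J)})\ne0,\tag{8}$$
because this sequence has minimal polynomial $x^{\ell(J)}-\theta^{\ell(J)}$, which is divisible by $(x-\eta)^P$.

Pad every $\Delta_j$ with $j\ge1$. Add a right edge $\{y,b\}$ and a left edge $\{y,b'\}$, with $y\in\Delta_0$ and $b,b'\notin\Delta_0$. If no term using $b$ survives $\Lambda$, then (8) shows that $\eta$ is not deficient. We can ensure this in three situations.

- Some $d_j$ with $j\ge1$ is at least $3$. Take $b,b'\in\Delta_j$, off the right and left padding edges respectively. Terms using $b$ meet only $s-1$ cycles.
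- Two cycles lie outside $I$. Put $b$ in one and $b'$ in the other.
- We have $s=2$, $d_1=2$, and an even cycle lies outside $I$. Put $b,b'$ in that cycle. Terms using $b$ have its length as a period, and a single cycle is not sufficient.

No length in $I$ divides another. So in the remaining case $t=2$, $p\ne2$, $\nu$ is even, and $g$ is as in §5.2. Trivial $U$ was treated there. For nontrivial $U$, a linear combination of the sequences (7) equals $(-1)^i(\delta_{d_0}+\gamma)$ for some constant $\gamma$. By (6) and (8), $\eta$ is not deficient.

### 5.4 The case $t=s+1\ge2$

Assume that $\eta$ is deficient. By Corollary 9:

$(*)$ Every sufficient set contains at least $s$ cycles outside $R$.

Choose a sufficient set $I$ of size $s$ whose longest cycle is as long as possible. It is disjoint from $R$. Put $\ell=\ell(I)$, and keep the notation of §5.3. Any cycle may be added to $I$ without exceeding $t$ cycles, so $P$ is the $p$-part of $o(g)$.

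**Step 1: the cycles of $I$ have length at most $4$.** Suppose that some $\Delta\in I$ has length $d\ge5$. In $\Delta=\mathbb Z/d$, take right edges $\{0,1\}$ and $\{2,3\}$. Take two left edges joining $1$ and $2$ to points of $R$. If $\Delta\ne\Delta_0$, add a right edge and a left edge joining one point of $\Delta_0$ to $R$. Pad the other cycles of $I$.

By $(*)$, a surviving term meets every cycle of $I$, so it avoids $R$. As $d\ge5$, its right endpoints in $\Delta$ must be $1$ and $2$, with shift zero. This contradicts (8).

So the lengths in $I$ are $(2)$, $(3)$, $(4)$, $(3,2)$ or $(4,3)$, and $t\le3$. We postpone to Step 5 the case where $I$ has type $(2)$ and $U$ is trivial.

A **test** $(y,y')$ is a pair of injective $t$-tuples of points outside $R$. Its edges are $v_j=y_j-b_j$ and $w_j=y_j'-b'_j$, with $b_j,b_j'\in R$. By $(*)$, a surviving term uses at most one $b_j$.

Fix $\Delta=\mathbb Z/d$ in $I$, and let $\zeta$ be the corresponding $\eta_j$. The lengths in $I$ are coprime, so $\zeta$ is uniquely determined. By minimality of $I$:

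- $\zeta=-1$ if $d=2$;
- $\zeta^2+\zeta+1=0$ if $d=3$;
- $\zeta\ne1$ if $d=4$ and $p\ne2$.

Put $\tau=\rho((1\,2))$. The *$(u,u')$-test* is $y=(0,u)$, $y'=(0,u')$. When $t=3$, both tuples also have a common third entry in the other cycle of $I$.

**Step 2: $R$ is one cycle, of length $L$ prime to $\ell$.** Take $\Delta$ longest in $I$. In the $(1,1)$-test, the terms avoiding $R$ contribute a nonzero multiple of $1$ if $d\ge3$, and of $1-\tau\ne0$ if $d=2$.

If $R$ has several cycles, place the $b_j$ and the $b_j'$ in disjoint $g$-invariant subsets. Then no other terms occur, a contradiction.

So $R=\mathbb Z/L$. If $\gcd(L,\ell)>1$, then $(*)$ forces $d=4$ and $L$ even. Choosing $(b_1,b_2)=(0,1)$ and $(b_1',b_2')=(1,0)$ removes the other terms by parity, again a contradiction. Hence $\gcd(L,\ell)=1$, and so $p\nmid L$.

Put $K=(L\ell/\nu)\Lambda\Phi$. By (6), the $(u,u')$-test gives
$$K_{u,u'}=L\big([u=u']+[u=-u']\zeta^{-u'}\tau\big)+(1+\zeta^u\tau)(1+\zeta^{-u'}\tau),\tag{9}$$
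where brackets denote indicators. In particular,
$$K_{1,1}=\begin{cases}(L+2)(1-\tau),&d=2,\\L+2-\tau,&d=3,\\L+2+(\zeta+\zeta^{-1})\tau,&d=4.\end{cases}$$
Since $K_{1,1}=0$, we have $p\ne2$ if $d=4$, and $\tau=1$ if $d=p=3$. It follows that:

$(**)$ If $d=3$, then $1+\zeta\tau$ is invertible. In all cases $1+\zeta^u\tau\ne0$ for some $u\ne0$, unless $d=2$ and $U$ is trivial.

Suppose that $g$ has a cycle outside $I$ and $R$. Replace the entry $u'$ by a point of that cycle. The test then gives $K=1+\zeta^u\tau$, contrary to $(**)$. So $g$ consists of $R$ and the cycles of $I$.

When $L$ is prime to all other cycle lengths, the vanishing of all tests also *implies* deficiency. Indeed, an edge outside $R$ is a difference of two edges ending at an unused point of $R$. An edge inside $R$ gives $\Lambda\Phi=0$, because the value of a surviving term does not depend on which point of $R$ it uses.

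**Step 3: $t=2$.** Here $\tau=1$ for $\lambda=(n-2,2)$, and $\tau=-1$ for $\lambda=(n-2,1,1)$. Up to reordering and shifting the tuples, the only tests have $u=u'=1$ if $d\le3$, and $u,u'\in\{1,2\}$ if $d=4$.

- For $d=2$ we have $\tau=-1$, and the condition is $p\mid L+2=n$.
- For $d=3$ the condition is $p\mid n-2$ if $\tau=1$, and $p\mid n$ if $\tau=-1$.
- For $d=4$, the values $K_{1,2}$, $K_{2,1}$ and $K_{2,2}$ all have the factor $1+\zeta^2\tau$. If $\zeta^2=-1$, then $K_{2,1}=0$ forces $\tau=1$, and the condition is $p\mid n-2$. If $\zeta=-1$, then $K_{1,1}=0$ forces $\tau=-1$, and the condition is $p\mid n$.

These are rows six to nine.

**Step 4: $t=3$.** Let $\Delta$ be the $3$-cycle. Let $\Delta'$ be the other cycle of $I$, with root $\zeta'$. Take $y_1=y_1'=0$ and $y_2=1$ in $\Delta$. Take $y_3=y_3'=0$ and $y_2'=u$ in $\Delta'$. The four surviving terms give
$$K=\big(1+\zeta'^{-u}\rho((2\,3))\big)(1+\zeta\tau).$$
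By $(**)$, $\Delta'$ has length $2$ and $U$ is trivial.

All tests in which one tuple contains $\Delta'$ then vanish, by this formula and (9). Tuples inside $\Delta$ give no surviving terms. The remaining tests reduce to $K_{1,1}=L+1=n-4$. This is the last row.

*Exact multiplicities in Steps 3 and 4.* If $P=1$, there is nothing more to prove. Otherwise $U$ is trivial, $\ell\in\{3,6\}$, and $p$ divides both $\ell$ and $L+1$.

Regard $\Phi$ as integer-valued, and repeat the calculation with a primitive complex $\ell$-th root of unity $\xi$. It shows that $\sum_{0\le i<L\ell}\xi^{-i}\Phi(g^i)$ lies in $(L+1)\mathbb Z[\xi]$. Let $C_\ell$ be the $\ell$-th cyclotomic polynomial. Reducing modulo $p$, we find that $(x^{L\ell}-1)/C_\ell$ annihilates every $\Phi$.

This leaves $\eta$ with multiplicity at most $1$ in $m$. By Corollary 9, $\eta$ is a root of $m$. So $Q_t/m=C_\ell$, as the table states.

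**Step 5: $I$ has type $(2)$ and $U$ is trivial.** Here $t=2$, $\nu=2$ and $\eta=-1$. By the choice of $I$, all even cycles have length $2$. By $(*)$, the cycles in $R$ have odd length. The case of a single $2$-cycle is §5.2.

Otherwise take points $a,a'$ in different $2$-cycles, and put $y=(a,a')$. If $R$ has several cycles, the test $y'=y$ is nonzero, as in Step 2. So $R$ is one cycle, of length $L$. If a further cycle contains a point $a''$, then $y'=(a,a'')$ gives $K=1$.

Thus $g$ has type $(L,2,2)$. Tests with a tuple inside one $2$-cycle vanish. The test $y'=(a,ga')$ gives $0$, and $y'=y$ gives $L+2=n-2$. So deficiency means $p\mid n-2$, and then $P=1$. This is the fifth row.

Conversely, the conditions in rows five to ten imply $p\nmid L$ and $(*)$ for the indicated roots, so these roots are deficient. This completes the proof of Theorem B. ∎

**Proof of Corollary D.** A non-ample element of prime power order has degree at most $29+28+28+24+16=125$. One excluded from Theorem C has degree at most $60$. In rows three to ten of the table, an ample element never has prime power order. This gives (1).

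For (2), Corollary 9 gives the eigenvalue $1$ whenever $t\ge2$, apart from the two spin modules. On these it is missing for a $3$-cycle and for an element of type $(5,3,1^{n-8})$, respectively. For $t=1$, use the first two rows of the table. An even permutation can have one cycle only for odd $n$, and two cycles only for even $n$. In the latter case, type $(n-1,1)$ lacks the eigenvalue $1$ whenever $p\mid n$. ∎
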